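\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,fullpage}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\operatorname{wt}}

\title{\bf A short construction of $P(z)$-tensor product bifunctors for
$C_{n}$-cofinite modules twisted by commuting automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a grading-restricted vertex algebra and $G$ an arbitrary abelian
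group of automorphisms of $V$. We give a short proof of Huang's theorem that
the $C_{n}$-cofinite grading-restricted generalized $g$-twisted $V$-modules
for $g\in G$, with or without $G$-actions, admit $P(z)$-tensor product
bifunctors. The proof consists of one spanning argument and an inverse
limit, and needs no M\"obius structure. Our intertwining operators take values
in $W[\log x]\{x\}$. If they are required to take values in
$W\{x\}[\log x]$, as in Huang's definition, the theorem still holds for
modules with $G$-actions and for semisimple automorphisms, but an example
shows that it fails in general.
\end{abstract}

\section{Introduction}

An orbifold conformal field theory is built from a vertex operator algebra
$V$, a group $G$ of its automorphisms, and the $g$-twisted $V$-modules for
$g\in G$. The subject goes back to the moonshine module \cite{FLM} and to
\cite{DHVW}. Huang defined twisted modules for automorphisms of any order in
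\cite{H2} and proposed in \cite{H4} to construct orbifold theories directly
from twisted intertwining operators. An early step in this program is the
construction of $P(z)$-tensor products of twisted modules.

Du and Huang \cite{DH} gave such a construction under assumptions on the
module category. Yang and Zhu \cite{YZ} obtained fusion products of cofinite
modules twisted by commuting automorphisms of finite order. In \cite{H6},
Huang treated an arbitrary abelian group $G$, whose elements may have
infinite order and need not be semisimple. For a M\"obius vertex algebra $V$
and $n\ge 2$, let $\cC_{n}^{G}$ be the category of $C_{n}$-cofinite
grading-restricted generalized $g$-twisted $V$-modules for $g\in G$, and
$\widetilde{\cC}_{n}^{G}$ the category of such modules with $G$-actions.
The main result of \cite{H6} (Theorems 5.6--5.9 there) is that both
categories have $P(z)$-tensor product bifunctors. Since then, Tan \cite{T} has
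derived differential equations for products of twisted intertwining operators
in the abelian case, and Xu \cite{X} has constructed $G$-crossed braided
fusion categories for strongly rational $V$ and finite $G$.

The proof in \cite{H6} has four parts: a twisted Nahm inequality, proved with
matrix coefficients and analytic continuation; a module of linear functionals
on $W_{1}\otimes W_{2}$, taken from \cite{DH}; a lower bound for its weights,
obtained by comparison with a product of maximal $C_{n}$-codimension; and a
further discussion of $G$-actions.

In this paper we replace these parts by one observation. There is a single
finite matrix $A$, depending only on $W_{1}$ and $W_{2}$, such that for every
surjective intertwining operator of type $\binom{W_{3}}{W_{1}W_{2}}$ the
operator $L(0)$ on $W_{3}/C_{n}(W_{3})$ is a quotient of $A$
(Theorem \ref{nahm}). The size of $A$ gives the Nahm inequality, and its
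eigenvalues bound the weights of all lower-bounded $W_{3}$ from below. Hence
the inverse system of these $W_{3}$ stabilizes in each weight, and its limit
is the tensor product (Theorem \ref{main}). Both categories are treated at
once. The construction uses no contragredient modules and no result of
\cite{DH} or \cite{H6}.

Several ingredients are known. The reduction to a finite-dimensional space is
Nahm's idea \cite{N}, and our two reduction steps use the same instances of
the Jacobi identity as \cite{H6}, which follows \cite{H5}. Matrices like $A$
occur in the fusion algorithm of Gaberdiel and Kausch \cite{GK} and in the
differential equations of \cite{H1} and \cite{M}. The construction of a fusion
product as an inverse limit is due, in the untwisted case, to Miyamoto
\cite{M}, whose paper is the closest to ours in method. There too, however,
the lower bound comes from a product of maximal codimension.

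One point about logarithms must be stated at the outset. As in \cite{HLZ}, we
let $\Y(w_{1},x)w_{2}$ lie in $W_{3}[\log x]\{x\}$: the coefficient of each
power of $x$ is a polynomial in $\log x$. This is the kind of series that the
formula for the universal operator in \cite{H6} produces. Definition 2.3 of
\cite{H6} asks for more, namely that the degrees of these polynomials be
bounded; we call such operators \emph{log-bounded}. With the convention of
\cite{HLZ} we prove the theorem in full. With the log-bounded convention we
prove it in full for $\widetilde{\cC}_{n}^{G}$, and for $\cC_{n}^{G}$ we prove
everything except that the universal operator is itself log-bounded. That
assertion holds for semisimple automorphisms and is false in general
(Theorem \ref{example}). The wider convention is therefore a necessary
correction to the statement.

The paper is organized as follows. Section 2 contains the definitions and two
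consequences of the Jacobi identity. Section 3 bounds the graded dimensions of
a cofinite module. The matrix $A$ is constructed in Section 4. The tensor
products are constructed in Subsection 5.1, and log-bounded operators are
discussed in Subsection 5.2. Section 6 contains the example, on which nothing
else depends.

Throughout, $V=\coprod_{l\in\Z}V_{(l)}$ is a grading-restricted vertex algebra,
$V_{+}=\coprod_{l>0}V_{(l)}$, and $\ii=\sqrt{-1}$.

\section{Twisted modules and their intertwining operators}

For an automorphism $g$ of $V$, write $g=e^{2\pi\ii\cL_{g}}$, where the
eigenvalues $\alpha$ of $\cL_{g}$ satisfy $0\le\Re\alpha<1$. Let
$V^{[\alpha]}$ be the generalized eigenspaces of $\cL_{g}$ and $\cN_{g}$ its
locally nilpotent part. For commuting $g_{1},g_{2}$ we write $\cL_{i},\cN_{i}$
for $\cL_{g_{i}},\cN_{g_{i}}$. These operators commute and preserve weights,
$\cN_{g_{1}g_{2}}=\cN_{1}+\cN_{2}$, and $V$ is the direct sum of the common
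generalized eigenspaces $V^{[\alpha_{1},\alpha_{2}]}$.

\begin{defn}
A \emph{generalized $g$-twisted $V$-module} is a space
$W=\coprod_{h\in\C}W_{[h]}$ with operators $L(0)$, $L(-1)$ and a vertex
operator map
\begin{equation}\label{modes}
Y_{W}(v,x)=\sum_{m\in\alpha+\Z}(x^{-\cN_{g}}v)_{m}\,x^{-m-1},
\qquad v\in V^{[\alpha]},
\end{equation}
subject to the following conditions. The space $W_{[h]}$ is the generalized
$h$-eigenspace of $L(0)$, and $[L(0),L(-1)]=L(-1)$. We have
$Y_{W}(\one,x)=1$, and $v_{m}w=0$ for $\Re m\gg0$. The identities
\eqref{jacobi}--\eqref{L-1} below hold for $\Y=Y_{W}$, $g_{1}=1$, $g_{2}=g$,
$W_{1}=V$ and $W_{2}=W_{3}=W$.

The module is \emph{lower bounded} if the real parts of its weights are bounded
below, and \emph{grading restricted} if in addition $\dim W_{[h]}<\infty$ for
all $h$. Module maps commute with all $v_{m}$, $L(0)$ and $L(-1)$.
\end{defn}

Formula \eqref{modes} is the usual equivariance axiom written in modes (see
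\cite[Lemma 2.3]{HY}). For homogeneous $v$, the axioms for $L(0)$ and $L(-1)$
give
\begin{equation}\label{mode-rel}
[L(0),v_{m}]=\big((\wt v-m-1-\cN_{g})v\big)_{m},\qquad
(L(-1)v)_{m}=-\big((m+\cN_{g})v\big)_{m-1}.
\end{equation}
In particular, $v_{m}$ has weight $\wt v-m-1$. We put
$\overline{W}=\prod_{h}W_{[h]}$, with projections $\pi_{h}$, and
$W'=\coprod_{h}W_{[h]}^{*}$. For $\mu\in\R$ we put
$W_{<\mu}=\coprod_{\Re h<\mu}W_{[h]}$.

\begin{defn}
Let $g_{1},g_{2}$ commute, and let $W_{1},W_{2},W_{3}$ be generalized
$g_{1}$-, $g_{2}$-, $g_{1}g_{2}$-twisted modules. A \emph{twisted intertwining
operator of type $\binom{W_{3}}{W_{1}W_{2}}$} is a linear map
$\Y:W_{1}\otimes W_{2}\to W_{3}[\log x]\{x\}$ such that the real parts of the
exponents of $x$ in each $\Y(w_{1},x)w_{2}$ are bounded below, and
\begin{align}
&x_{0}^{-1}\delta\Big(\frac{x_{1}-x_{2}}{x_{0}}\Big)
Y_{W_{3}}\Big(\Big(\frac{x_{1}-x_{2}}{x_{0}}\Big)^{\cL_{1}}v,x_{1}\Big)
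\Y(w_{1},x_{2})\nonumber\\
&\qquad-x_{0}^{-1}\delta\Big(\frac{x_{2}-x_{1}}{-x_{0}}\Big)\Y(w_{1},x_{2})
Y_{W_{2}}\Big(e^{\pi\ii\cL_{1}}\Big(\frac{x_{2}-x_{1}}{x_{0}}\Big)^{\cL_{1}}v,
x_{1}\Big)\nonumber\\
&\quad=x_{1}^{-1}\delta\Big(\frac{x_{2}+x_{0}}{x_{1}}\Big)
\Y\Big(Y_{W_{1}}\Big(\Big(\frac{x_{2}+x_{0}}{x_{1}}\Big)^{\cL_{2}}v,x_{0}\Big)
w_{1},x_{2}\Big),\label{jacobi}\\
&[L(0),\Y(w_{1},x)]=x\frac{d}{dx}\Y(w_{1},x)+\Y(L(0)w_{1},x),\label{L0}\\
&[L(-1),\Y(w_{1},x)]=\frac{d}{dx}\Y(w_{1},x)=\Y(L(-1)w_{1},x).\label{L-1}
\end{align}
It is \emph{surjective} if its coefficients span $W_{3}$, and
\emph{log-bounded} if its values lie in $W_{3}\{x\}[\log x]$.
\end{defn}

Two kinds of additional structure may be imposed. Let $G$ be an abelian group
of automorphisms containing the twisting automorphisms. A \emph{$G$-action} on
$W$ is a representation commuting with the $L(j)$ such that
$\gamma v_{m}=(\gamma v)_{m}\gamma$ for $\gamma\in G$. Intertwining operators
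among modules with $G$-actions must satisfy
$\gamma\Y(w_{1},x)w_{2}=\Y(\gamma w_{1},x)\gamma w_{2}$. If $V$ is M\"obius, one
may also require modules to carry an operator $L(1)$ with the usual commutator
formulas, and require
$[L(1),\Y(w_{1},x)]=\Y((L(1)+2xL(0)+x^{2}L(-1))w_{1},x)$. Submodules and module
maps must respect whatever structure is imposed. All proofs below apply with
or without either structure.

For $z\in\C^{\times}$, we define $\Y(w_{1},z)w_{2}\in\overline{W}_{3}$ by
substituting $\log z=\log|z|+\ii\arg z$, $0\le\arg z<2\pi$, for $\log x$ and
$e^{m\log z}$ for $x^{m}$. This makes sense by \eqref{conj} below. We use
mainly the value at $z=1$,
$$I(w_{1}\otimes w_{2})=\Y(w_{1},1)w_{2}.$$
For $v\in V^{[\alpha_{1},\alpha_{2}]}$, $r\in\alpha_{1}+\Z$ and
$s\in\alpha_{2}+\Z$, define an element of $W_{1}\otimes W_{2}$ by the finite sum
\begin{align}\label{R}
R_{r,s}(v,w_{1},w_{2})
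&=\sum_{j\ge0}\Big(\binom{s+\cN_{2}}{j}v\Big)_{r+j}w_{1}\otimes w_{2}\nonumber\\
&\quad+\sum_{j\ge0}(-1)^{j}\,w_{1}\otimes
\Big(\binom{r+\cN_{1}}{j}e^{\pi\ii(r+\cN_{1})}v\Big)_{s+j}w_{2}.
\end{align}

\begin{prop}
Let $D=(L(0)+L(-1))\otimes1+1\otimes L(0)$. Every twisted intertwining operator
satisfies
\begin{align}
\Y(w_{1},x)w_{2}&=x^{L(0)}I(x^{-L(0)}w_{1}\otimes x^{-L(0)}w_{2}),\label{conj}\\
L(0)\circ I&=I\circ D,\label{D}\\
I(R_{r,s}(v,w_{1},w_{2}))&=\sum_{j\ge0}(-1)^{j}
\Big(\binom{r+\cN_{1}}{j}v\Big)_{r+s-j}I(w_{1}\otimes w_{2}),\label{comp}
\end{align}
and the last sum is finite in each weight.
\end{prop}

\begin{proof}
By \eqref{L0}, the series
$x^{-L(0)}\pi_{h}\Y(x^{L(0)}w_{1},x)x^{L(0)}w_{2}$ has derivative zero and so is
constant. This proves \eqref{conj}. Formula \eqref{D} is the combination of
\eqref{L0} and \eqref{L-1} at $x=1$.

In \eqref{jacobi}, replace $v$ by $x_{0}^{\cN_{1}}x_{1}^{\cN_{2}}v$, multiply by
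$x_{0}^{r}x_{1}^{s}$, take the residues in $x_{0}$ and $x_{1}$, and put
$x_{2}=1$. By \eqref{modes}, the first term becomes the right side of
\eqref{comp}, and the other two terms give the two sums in \eqref{R}. By
\eqref{conj} and lower truncation, $\pi_{h}I(w_{1}\otimes w_{2})=0$ for
$\Re h\ll0$, which gives the finiteness.
\end{proof}

\begin{prop}\label{image}
The coefficients of $\Y$ span a submodule of $W_{3}$. For each
$z\in\C^{\times}$, this submodule is also spanned by the homogeneous components
of the vectors $\Y(w_{1},z)w_{2}$.
\end{prop}

\begin{proof}
Let $U$ be the span of all $\pi_{h}I(t)$, $t\in W_{1}\otimes W_{2}$. If $X$ is
one of the $L(j)$ or an element of $G$, the axioms at $x=1$ show that $X$
preserves the image of $I$. As $X$ is homogeneous, it preserves $U$. In
particular $U$ is stable under $L(0)$, so \eqref{conj} shows that both spans in
the statement equal $U$.

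By \eqref{comp} with $r+s=m$, the vector $v_{m}\pi_{h}I(t)$ is congruent modulo
$U$ to a finite sum of vectors $\tilde{v}_{m-j}\pi_{h-j}I(t)$ with
$\tilde{v}\in V$ and $j\ge1$. Since $\pi_{h-j}I(t)=0$ for large $j$, induction on
$h$ in its class modulo $\Z$ gives $v_{m}\pi_{h}I(t)\in U$ for all $v$ and $m$.
\end{proof}

\section{Graded dimensions of cofinite twisted modules}

\begin{defn}
For an integer $n\ge2$, let $C_{n}(W)$ be the span of the vectors
$v_{\alpha-n}w$ with $v\in V_{+}\cap V^{[\alpha]}$ and $w\in W$. The module $W$
is \emph{$C_{n}$-cofinite} if $\dim W/C_{n}(W)<\infty$.
\end{defn}

By \eqref{mode-rel}, $C_{n}(W)$ is graded and stable under $L(0)$. Since
$m+\cN_{g}$ is invertible for $m\ne0$, the second formula in \eqref{mode-rel}
also gives
\begin{equation}\label{Cn}
v_{m}W\subset C_{n}(W)\qquad\text{for } v\in V_{+}\text{ and }\Re m<1-n.
\end{equation}
The following is the standard finiteness argument (compare \cite[Lemma 6]{M}),
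with the bound recorded.

\begin{prop}\label{bound}
Let $W$ be a lower-bounded generalized $g$-twisted module. Suppose that
$\dim W/C_{n}(W)\le d<\infty$ and that all weights of $W/C_{n}(W)$ have real
part at least $\mu$. Then $W$ is generated under the modes $v_{m}$ by a
finite-dimensional subspace, and $\dim W_{<\mu+k}\le B_{k}$ for $k\in\N$, where
$$B_{0}=0,\qquad B_{k+1}=d+B_{k}\sum_{l=1}^{k}\dim V_{(l)}.$$
\end{prop}

\begin{proof}
Let $M$ be a graded complement of $C_{n}(W)$. For $v\in V_{(l)}$ with $l\ge1$,
the mode $v_{\alpha-n}$ raises the real part of the weight by
$l+n-1-\Re\alpha>l$. As $W$ is lower bounded, induction shows that these modes
generate $W$ from $M$. Hence $W_{<\mu}=0$. It follows that $W_{<\mu+k+1}$ lies
in the span of $M$ and of the vectors $v_{\alpha-n}w$ with $v\in V_{(l)}$,
$1\le l\le k$, and $w\in W_{<\mu+k}$. This gives the recursion.
\end{proof}

In particular, a lower-bounded $C_{n}$-cofinite module is grading restricted,
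and it has only finitely many weights with real part below any given number.

\section{A twisted Nahm inequality with control of the weights}

\begin{thm}\label{nahm}
Let $g_{1},g_{2}$ commute, let $p,q\ge2$, and put $n=\min(p,q)$. Let $W_{1}$ and
$W_{2}$ be lower-bounded generalized $g_{1}$- and $g_{2}$-twisted modules that
are $C_{p}$- and $C_{q}$-cofinite, respectively. Then there is an operator $A$
on a space $M$ of dimension
$$d=\dim(W_{1}/C_{p}(W_{1}))\,\dim(W_{2}/C_{q}(W_{2}))$$
with the following property. For every generalized $g_{1}g_{2}$-twisted module
$W_{3}$ with a surjective twisted intertwining operator of type
$\binom{W_{3}}{W_{1}W_{2}}$, there is a linear surjection
$\rho:M\to W_{3}/C_{n}(W_{3})$ such that $L(0)\rho=\rho A$.

Consequently $\dim W_{3}/C_{n}(W_{3})\le d$, and every weight of
$W_{3}/C_{n}(W_{3})$ is an eigenvalue of $A$.
\end{thm}

\begin{proof}
Let $M=M_{1}\otimes M_{2}$, where $M_{1}$ and $M_{2}$ are graded complements of
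$C_{p}(W_{1})$ and $C_{q}(W_{2})$. Let $K$ be the span of all
$R_{r,s}(v,w_{1},w_{2})$ with $v\in V_{+}$ and $\Re(r+s)<1-n$. We claim that
\begin{equation}\label{span}
W_{1}\otimes W_{2}=M+K.
\end{equation}
By Proposition \ref{bound}, we may use induction on the real part of the total
weight. Modulo $M$, a homogeneous tensor is a sum of tensors of the same weight
of the forms
$$v_{\alpha_{1}-p}w_{1}\otimes w_{2}\qquad\text{and}\qquad
w_{1}\otimes v_{\alpha_{2}-q}w_{2},$$
where $v\in V_{+}\cap V^{[\alpha_{1},\alpha_{2}]}$, $w_{1}$ and $w_{2}$ are
homogeneous. These tensors occur as terms with $j=0$ in
$$R_{\alpha_{1}-p,\,\alpha_{2}-1}(v,w_{1},w_{2})\qquad\text{and}\qquad
R_{\alpha_{1}-1,\,\alpha_{2}-q}(e^{-\pi\ii(\alpha_{1}-1+\cN_{1})}v,w_{1},w_{2}),$$
respectively, and both of these elements lie in $K$. We have
$\Re(\alpha_{1}-p)<-1\le\Re(\alpha_{2}-1)$ and
$\Re(\alpha_{2}-q)<-1\le\Re(\alpha_{1}-1)$. So in each case every other term of
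\eqref{R} has a mode index of larger real part, and hence a weight of smaller
real part. This proves \eqref{span}.

By \eqref{span}, we can choose a linear map $A:M\to M$ with $At-Dt\in K$ for all
$t\in M$. So far $W_{3}$ has played no role.

Now let $\Y$ be surjective of type $\binom{W_{3}}{W_{1}W_{2}}$, and put
$Q=W_{3}/C_{n}(W_{3})$. The map
$\bar{I}:W_{1}\otimes W_{2}\to\prod_{h}Q_{[h]}$ induced by $I$ vanishes on $K$, by
\eqref{comp} and \eqref{Cn}. Hence its restriction $\rho$ to $M$ has the same
image as $\bar{I}$, and $L(0)\rho=\rho A$ by \eqref{D}. Since $L(0)-h$ is
injective on $Q_{[h']}$ for $h'\ne h$, the map $\rho$ sends the generalized
$h$-eigenspace of $A$ into $Q_{[h]}$. Thus the image of $\bar{I}$ is a graded
subspace of $Q$. It therefore contains all homogeneous components of the
vectors $\bar{I}(t)$, and these span $Q$ by Proposition \ref{image}.
\end{proof}

\begin{rema}
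The inequality $\dim W_{3}/C_{n}(W_{3})\le d$ is Theorem 4.1 of \cite{H6}. The
statement about the weights takes the place of Proposition 5.5 there.
\end{rema}

\section{$P(z)$-tensor products of $C_{n}$-cofinite twisted modules}

Fix $n\ge2$, $z\in\C^{\times}$ and an abelian group $G$ of automorphisms of $V$.
Let $\cC$ be either of the categories $\cC_{n}^{G}$ and
$\widetilde{\cC}_{n}^{G}$ of Section 1. Let $W_{1}$ and $W_{2}$ be $g_{1}$- and
$g_{2}$-twisted objects of $\cC$.

\subsection{The bifunctors for $\cC_{n}^{G}$ and $\widetilde{\cC}_{n}^{G}$}

\begin{defn}
A \emph{product} of $W_{1}$ and $W_{2}$ in $\cC$ is a pair $(W_{3},\Y_{3})$, where
$W_{3}$ is a $g_{1}g_{2}$-twisted object of $\cC$ and $\Y_{3}$ is a twisted
intertwining operator of type $\binom{W_{3}}{W_{1}W_{2}}$. Its \emph{twisted
$P(z)$-intertwining map} is $\Y_{3}(\cdot,z)\cdot$. A \emph{$P(z)$-tensor
product} is a product $(T,\Y)$, taken with the map
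$\boxtimes_{P(z)}=\Y(\cdot,z)\cdot$, such that for every product
$(W_{3},\Y_{3})$ there is a unique module map $f:T\to W_{3}$ with
$\bar{f}\circ\boxtimes_{P(z)}=\Y_{3}(\cdot,z)\cdot$. Here $\bar{f}$ is the
extension of $f$ to $\overline{T}$.
\end{defn}

By \eqref{conj}, the condition on $f$ is equivalent to $f\circ\Y=\Y_{3}$.

\begin{prop}\label{limit}
Let $(W^{i},\Y^{i})$, $i\in\Lambda$, be any set of products of $W_{1}$ and $W_{2}$
in $\cC$. There are a product $(T,\Y)$ in $\cC$ with $\Y$ surjective, and module
maps $f_{i}:T\to W^{i}$ with $f_{i}\circ\Y=\Y^{i}$. Moreover,
$\lambda\mapsto\langle\lambda,\Y(\cdot,z)\cdot\rangle$ is a linear isomorphism
from $T'$ onto the span in $(W_{1}\otimes W_{2})^{*}$ of the functionals
$\langle w',\Y^{i}(\cdot,z)\cdot\rangle$, $i\in\Lambda$, $w'\in(W^{i})'$.
\end{prop}

\begin{proof}
For a finite set $F\subset\Lambda$, let $T^{F}\subset\bigoplus_{i\in F}W^{i}$ be
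the submodule spanned by the coefficients of $\Y^{F}=(\Y^{i})_{i\in F}$
(Proposition \ref{image}). For $F\subset F'$, the projection
$T^{F'}\to T^{F}$ is a surjective module map taking $\Y^{F'}$ to $\Y^{F}$. Put
$$T=\coprod_{h\in\C}\ \varprojlim_{F}\,T^{F}_{[h]}.$$

Take $d$ and $A$ from Theorem \ref{nahm} with $p=q=n$, and let $\mu$ be a lower
bound for the real parts of the eigenvalues of $A$. By that theorem and
Proposition \ref{bound}, we have $\dim T^{F}_{<\mu+k}\le B_{k}$ for all $F$ and
$k$. For a given $k$, choose $F$ for which this dimension is largest. Then
$T^{F'}_{<\mu+k}\to T^{F}_{<\mu+k}$ is bijective for every $F'\supset F$. Hence
\begin{equation}\label{stable}
T_{<\mu+k}\longrightarrow T^{F}_{<\mu+k}\quad\text{is bijective.}
\end{equation}

The operators $v_{m}$ and $L(j)$, and the elements of $G$ if present, are
homogeneous and commute with the projections, so they act on $T$. By
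\eqref{stable}, $T_{<\mu}=0$, each $T_{[h]}$ is finite dimensional, and $L(0)-h$
is nilpotent on it. For homogeneous $w_{1}$ and $w_{2}$, the coefficient of
$x^{m}$ in $\Y^{F}(w_{1},x)w_{2}$ is a polynomial in $\log x$ with coefficients of
weight $\wt w_{1}+\wt w_{2}+m$, by \eqref{conj}. So \eqref{stable} shows that the
$\Y^{F}$ define a map $\Y:W_{1}\otimes W_{2}\to T[\log x]\{x\}$ whose coefficients
span $T$.

The truncation axioms for $T$ and $\Y$ hold because $T_{<\mu}=0$. Each
coefficient of each remaining axiom is a linear relation among finitely many
vectors of $T$. It holds in every $T^{F}$, and therefore in $T$. Thus $T$ is a
grading-restricted generalized $g_{1}g_{2}$-twisted module and $\Y$ is a
surjective twisted intertwining operator. By Theorem \ref{nahm}, $T$ is
$C_{n}$-cofinite. We take $f_{i}$ to be the map $T\to T^{\{i\}}\subset W^{i}$.

The map on $T'$ is injective by Proposition \ref{image}. By \eqref{stable}, each
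$T_{[h]}$ embeds in a finite sum of spaces $W^{i}_{[h]}$. Hence $T'$ is spanned by
the functionals $w'\circ f_{i}$, which gives the stated image.
\end{proof}

\begin{thm}\label{main}
Let $\cC$ be $\cC_{n}^{G}$ or $\widetilde{\cC}_{n}^{G}$. Any two objects $W_{1}$,
$W_{2}$ of $\cC$ have a $P(z)$-tensor product
$(W_{1}\boxtimes_{P(z)}W_{2},\boxtimes_{P(z)})$ in $\cC$, and this defines a
functor $\cC\times\cC\to\cC$. The graded dual of $W_{1}\boxtimes_{P(z)}W_{2}$ is
the space $W_{1}\boxbslash_{P(z)}W_{2}$ spanned by the functionals
$\langle w_{3}',\Y_{3}(\cdot,z)\cdot\rangle$ for all products $(W_{3},\Y_{3})$ and
all $w_{3}'\in W_{3}'$.
\end{thm}

\begin{proof}
The objects of $\cC$ have countable dimension by Proposition \ref{bound}, so the
isomorphism classes of products form a set. Apply Proposition \ref{limit} to a
set of representatives. Every product then receives a module map $f$ from $T$
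with $f\circ\Y=\Y_{3}$, and $f$ is unique because $\Y$ is surjective. The same
proposition describes $T'$.

Let $\varphi_{i}:W_{i}\to\widetilde{W}_{i}$, $i=1,2$, be module maps, and let
$(\widetilde{T},\widetilde{\Y})$ be the tensor product of $\widetilde{W}_{1}$ and
$\widetilde{W}_{2}$. Then
$(\widetilde{T},\widetilde{\Y}\circ(\varphi_{1}\otimes\varphi_{2}))$ is a product
of $W_{1}$ and $W_{2}$, so it determines a module map
$\varphi_{1}\boxtimes_{P(z)}\varphi_{2}:T\to\widetilde{T}$. Uniqueness shows that
this assignment preserves identities and composition.
\end{proof}

\begin{rema}
In the M\"obius case, $T'$ is the contragredient module, which is grading
restricted and $(g_{1}g_{2})^{-1}$-twisted \cite{H3}. The transposes of the maps
$f$ are module maps. So the action of $V$ on $T'$ is the one defined on
$W_{1}\boxbslash_{P(z)}W_{2}$ in \cite{DH} and \cite{H6}, and
$T=(W_{1}\boxbslash_{P(z)}W_{2})'$ as modules.
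\end{rema}

\subsection{Log-bounded intertwining operators}

The next proof adapts the one given in \cite[Section 4]{M} for the untwisted
case.

\begin{prop}\label{logs}
Suppose that $\cC=\widetilde{\cC}_{n}^{G}$, or that $g=g_{1}g_{2}$ acts
semisimply on $V$. Then $\Y$ is log-bounded for every product $(W_{3},\Y)$ in
$\cC$. In these cases Theorem \ref{main} therefore also holds when only
log-bounded operators are admitted.
\end{prop}

\begin{proof}
Let $N$ be the locally nilpotent part of $L(0)$ on $W_{3}$. By \eqref{mode-rel},
$[N,v_{m}]=-(\cN_{g}v)_{m}$. In the first case $g$ acts locally finitely on
$W_{3}$ and on $W_{1}\otimes W_{2}$, and we write its unipotent part as
$e^{2\pi\ii\nu}$ with $\nu$ locally nilpotent. In the second case we put $\nu=0$.
Equivariant maps respect Jordan decompositions, so in both cases
$$[\nu,v_{m}]=(\cN_{g}v)_{m},\qquad[\nu,N]=0,\qquad\nu\circ I=I\circ\nu.$$
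Thus $N+\nu$ is locally nilpotent and commutes with all modes. It is nilpotent
because $W_{3}$ is finitely generated (Proposition \ref{bound}). Hence
$x^{N}I(t)=x^{N+\nu}I(x^{-\nu}t)$ is a polynomial in $\log x$ for each $t$, and
\eqref{conj} gives the result.
\end{proof}

\begin{rema}
In the remaining case, apply Proposition \ref{limit} to representatives of the
log-bounded products in $\cC_{n}^{G}$. Then $T'$ is exactly the space
$W_{1}\boxbslash_{P(z)}W_{2}$ of \cite{H6}, the module $T$ lies in
$\cC_{n}^{G}$, and every log-bounded product factors uniquely through $(T,\Y)$.
The module $T$ is again functorial, because composition with
$\varphi_{1}\otimes\varphi_{2}$ preserves log-boundedness. The only assertion of
\cite[Theorem 5.6]{H6} left over is that $\Y$ is log-bounded. The next section
shows that this can fail.
\end{rema}

\section{An example with unbounded powers of the logarithm}

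\begin{thm}\label{example}
There are a M\"obius vertex algebra $V$, an abelian group $G$ of automorphisms
of $V$, and two objects of $\cC_{2}^{G}$ that have no $P(z)$-tensor product if
only log-bounded intertwining operators are admitted.
\end{thm}

\begin{proof}
\emph{The algebra.} In the lattice vertex operator algebra $V_{A_{2}}$ with
simple roots $\beta_{1},\beta_{2}$, put $a=e^{\beta_{1}}$, $b=e^{\beta_{2}}$ and
$c=a_{0}b=\pm e^{\beta_{1}+\beta_{2}}$. These are quasi-primary vectors of weight
one. We have $[a_{m},b_{k}]=c_{m+k}$, and all other pairs of their modes commute.
Let $V$ be the vertex subalgebra they generate, the principal subspace of
\cite{FS}. It is a M\"obius vertex algebra spanned by monomials in the negative
modes of $a,b,c$ applied to $\one$. It is $C_{2}$-cofinite because
$a_{-1}a=b_{-1}b=c_{-1}c=0$.

On $V$ we have $c_{m}=0$ for $m\ge0$, so the nonnegative modes of $a$ and $b$
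commute. Let $G$ be generated by the commuting unipotent automorphisms
$g_{1}=e^{2\pi\ii a_{0}}$ and $g_{2}=e^{2\pi\ii b_{0}}$.

For $u\in\C a+\C b+\C c$ and $f=\sum f_{m}t^{m}$, put $u[f]=\sum f_{m}u_{m}$. For
a polynomial $\xi=\sum\xi_{m}t^{m}$ of degree at most $2$, put
$L[\xi]=\sum\xi_{m}L(m-1)$. Then
\begin{equation}\label{br}
\begin{gathered}
{}[a[f_{1}],b[f_{2}]]=c[f_{1}f_{2}],\qquad[L[\xi],u[f]]=-u[\xi\,\partial_{t}f],\\
[u[f],Y(v,x)]=Y(u[f(x+t)]v,x),
\end{gathered}
\end{equation}
where functions of $x+t$ are expanded in nonnegative powers of $t$.

\emph{The modules.} Put $\Delta_{u}(x)=\exp(-u[\log(x+t)])$. By the logarithmic
form of Li's construction (\cite{H2}, \cite{L}), the operators
$Y^{u}(v,x)=Y(\Delta_{u}(x)v,x)$ make $V_{A_{2}}$ an $e^{2\pi\ii u_{0}}$-twisted
module over itself. Since $\Delta_{u}(x)\omega=\omega-x^{-1}u$ for the conformal
vector $\omega$, its M\"obius operators are $L^{u}[\xi]=L[\xi]-u[\xi/t]$. By
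restriction, $V$ becomes a twisted $V$-module $V^{u}$ with the same weight spaces
as $V$. The series $x^{u_{0}}\Delta_{u}(x)$ and its inverse involve only
nonpositive powers of $x$. So each mode $v_{-2}$ of $V$ is a sum of modes of
$V^{u}$ of index at most $-2$. As $V=\C\one\oplus V_{+}$, formula \eqref{Cn} gives
$C_{2}(V)\subset C_{2}(V^{u})$, and $V^{u}$ is $C_{2}$-cofinite.

From now on let $u=a+b-\pi\ii c$. Then $V^{a}$, $V^{b}$ and $V^{u}$ are $g_{1}$-,
$g_{2}$- and $g_{1}g_{2}$-twisted objects of $\cC_{2}^{G}$.

\emph{The intertwining operator.} Put
$$\ell=-\sum_{j\ge1}\frac{(x/t)^{j}}{j},\qquad
\phi=\ell\log x+\sum_{j\ge1}\frac{(x/t)^{j}}{j^{2}},\qquad
E(x)=\exp(a[\ell]+c[\phi]),$$
and define
$$\Y(w_{1},x)w_{2}=E(x)\,Y(\Delta_{b}(x)w_{1},x)\,\Delta_{a}(e^{\pi\ii}x)w_{2}
\in V[\log x]((x)),$$
where $\log(e^{\pi\ii}x)=\log x+\pi\ii$. We check that $\Y$ is a twisted
intertwining operator of type $\binom{V^{u}}{V^{a}V^{b}}$.

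Exponentiating the last formula in \eqref{br} gives
\begin{align*}
E(x_{2})Y(\Delta_{a}(x_{1}-x_{2})\Delta_{b}(x_{1})v,x_{1})
&=Y^{u}(v,x_{1})E(x_{2}),\\
Y(\Delta_{a}(e^{\pi\ii}x_{2}+x_{1})\Delta_{b}(x_{1})v,x_{1})
\Delta_{a}(e^{\pi\ii}x_{2})&=\Delta_{a}(e^{\pi\ii}x_{2})Y^{b}(v,x_{1}),\\
Y(\Delta_{a}(x_{0})\Delta_{b}(x_{2}+x_{0})v,x_{0})\Delta_{b}(x_{2})
&=\Delta_{b}(x_{2})Y^{a}(v,x_{0}).
\end{align*}
Apply the Jacobi identity of $V$ to the vectors
$\Delta_{a}(x_{0})\Delta_{b}(x_{1})v$, $\Delta_{b}(x_{2})w_{1}$ and
$\Delta_{a}(e^{\pi\ii}x_{2})w_{2}$, and multiply on the left by $E(x_{2})$. On each
vector, $x^{a_{0}}\Delta_{a}(x)$ and $x^{b_{0}}\Delta_{b}(x)$ are Laurent
polynomials. So the delta functions allow us to replace $\Delta_{a}(x_{0})$ in the
first and second terms by
$$\Delta_{a}(x_{1}-x_{2})\Big(\frac{x_{1}-x_{2}}{x_{0}}\Big)^{a_{0}}
\quad\text{and}\quad
\Delta_{a}(e^{\pi\ii}x_{2}+x_{1})\,e^{\pi\ii a_{0}}
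\Big(\frac{x_{2}-x_{1}}{x_{0}}\Big)^{a_{0}},$$
and $\Delta_{b}(x_{1})$ in the third term by
$\Delta_{b}(x_{2}+x_{0})\big(\frac{x_{2}+x_{0}}{x_{1}}\big)^{b_{0}}$. The three
formulas above turn the result into \eqref{jacobi}.

Next put $\tilde{a}=a+c\log x$ and $\tilde{b}=b-(\log x+\pi\ii)c$. Let
$X_{\infty}$ and $X_{0}$ be the expansions of
$$L[\xi]-\tilde{a}[\xi/(t-x)]-\tilde{b}[\xi/t]$$
in which $1/(t-x)$ is expanded in nonnegative powers of $x$ and of $t$,
respectively. Let
$$X_{x}=L[\xi(x+t)]-\tilde{a}[\xi(x+t)/t]-\tilde{b}[\xi(x+t)/(x+t)].$$
The Jacobi identity and the M\"obius formulas of $V$ give
$X_{\infty}Y(w,x)-Y(w,x)X_{0}=Y(X_{x}w,x)$. We have
$\partial_{t}\ell=1/(t-x)-1/t$ and
$\partial_{t}\phi=(\partial_{t}\ell)\log x+\ell/t$. Using these, \eqref{br}, and
$c_{m}=0$ for $m\ge0$, we obtain
\begin{gather*}
L^{u}[\xi]E(x)=E(x)X_{\infty},\qquad
\Delta_{a}(e^{\pi\ii}x)L^{b}[\xi]=X_{0}\Delta_{a}(e^{\pi\ii}x),\\
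\Delta_{b}(x)L^{a}[\xi(x+t)]=X_{x}\Delta_{b}(x).
\end{gather*}
(In each conjugation the double commutators vanish.) Hence
\begin{equation}\label{mob}
L^{u}[\xi]\Y(w_{1},x)-\Y(w_{1},x)L^{b}[\xi]=\Y(L^{a}[\xi(x+t)]w_{1},x).
\end{equation}
Finally, the logarithmic derivatives of $E(x)$, $\Delta_{a}(e^{\pi\ii}x)$ and
$\Delta_{b}(x)$ are $-\tilde{a}[1/(t-x)]$ expanded in $x$, $\tilde{a}[1/(t-x)]$
expanded in $t$, and $-\tilde{b}[1/(x+t)]$. Therefore, with $\xi=1$,
$$\frac{d}{dx}\Y(w_{1},x)=E(x)Y(X_{x}\Delta_{b}(x)w_{1},x)\Delta_{a}(e^{\pi\ii}x)
=\Y(L^{a}(-1)w_{1},x).$$
Together with \eqref{mob}, this gives \eqref{L0}, \eqref{L-1} and the formula for
$L(1)$.

\emph{Log-bounded quotients.} Grade $V$ by giving $a$ and $b$ degree $1$ and $c$
degree $2$. The sum $J_{k}$ of the components of degree greater than $2k$ is a
submodule of $V^{u}$. Let $\Y_{k}$ be the induced operator with target
$V^{u}/J_{k}$, which is an object of $\cC_{2}^{G}$. Each factor $\log x$ in $\Y$
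comes with an operator that raises the degree, so $\Y_{k}$ is log-bounded.

The coefficient of $(\log x)^{k}$ in $\Y_{k}(\one,x)\one$ is the class of
$$\frac{c[\ell]^{k}\one}{k!}=\frac{(-1)^{k}}{k!}\int_{[0,x]^{k}}
Y(c,y_{1})\cdots Y(c,y_{k})\one\,dy_{1}\cdots dy_{k},$$
which has degree $2k$. The component of the integrand along
$e^{k(\beta_{1}+\beta_{2})}$ is $\pm\prod_{i<j}(y_{i}-y_{j})^{2}$, whose integral is
nonzero. So $(\log x)^{k}$ occurs in $\Y_{k}(\one,x)\one$.

If $V^{a}$ and $V^{b}$ had a $P(z)$-tensor product with a log-bounded operator
$\Y_{T}$, each $\Y_{k}$ would be the composite of $\Y_{T}$ with a module map. The
degree of $\Y_{T}(\one,x)\one$ in $\log x$ would then be at least $k$ for every
$k$, which is impossible.
\end{proof}

\begin{thebibliography}{DHVW}

\bibitem[DHVW]{DHVW} L. Dixon, J. Harvey, C. Vafa and E. Witten, Strings on
orbifolds, \emph{Nucl. Phys.} B261 (1985), 678--686.

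\bibitem[DH]{DH} J. Du and Y.-Z. Huang, Twisted intertwining operators and
tensor products of (generalized) twisted modules, arXiv:2501.15003.

\bibitem[FS]{FS} B. Feigin and A. Stoyanovsky, Quasi-particles models for the
representations of Lie algebras and geometry of flag manifold,
arXiv:hep-th/9308079.

\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, \emph{Vertex Operator
Algebras and the Monster}, Academic Press, 1988.

\bibitem[GK]{GK} M. Gaberdiel and H. Kausch, Indecomposable fusion products,
\emph{Nucl. Phys.} B477 (1996), 293--318.

\bibitem[H1]{H1} Y.-Z. Huang, Differential equations and intertwining operators,
\emph{Comm. Contemp. Math.} 7 (2005), 375--400.

\bibitem[H2]{H2} Y.-Z. Huang, Generalized twisted modules associated to general
automorphisms of a vertex operator algebra, \emph{Comm. Math. Phys.} 298 (2010),
265--292.

\bibitem[H3]{H3} Y.-Z. Huang, Intertwining operators among twisted modules
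associated to not-necessarily-commuting automorphisms, \emph{J. Algebra} 493
(2018), 346--380.

\bibitem[H4]{H4} Y.-Z. Huang, Representation theory of vertex operator algebras
and orbifold conformal field theory, arXiv:2004.01172.

\bibitem[H5]{H5} Y.-Z. Huang, $C_{1}$-cofiniteness and vertex tensor categories,
arXiv:2509.20737.

\bibitem[H6]{H6} Y.-Z. Huang, Cofiniteness and $P(z)$-tensor product bifunctors
in orbifold theories associated to abelian but not-necessarily-finite groups,
arXiv:2601.12834.

\bibitem[HLZ]{HLZ} Y.-Z. Huang, J. Lepowsky and L. Zhang, Logarithmic tensor
category theory, II: Logarithmic formal calculus and properties of logarithmic
intertwining operators, arXiv:1012.4196.

\bibitem[HY]{HY} Y.-Z. Huang and J. Yang, Associative algebras for (logarithmic)
twisted modules for a vertex operator algebra, arXiv:1603.04367.

\bibitem[L]{L} H. Li, Twisted modules and pseudo-endomorphisms, arXiv:1004.0864.

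\bibitem[M]{M} M. Miyamoto, $C_{1}$-cofiniteness and fusion products of vertex
operator algebras, arXiv:1305.3008.

\bibitem[N]{N} W. Nahm, Quasi-rational fusion products, \emph{Int. J. Mod. Phys.}
B8 (1994), 3693--3702.

\bibitem[T]{T} D. Tan, Differential equations for twisted intertwining operators
in abelian orbifold conformal field theory, arXiv:2611.16391.

\bibitem[X]{X} S. Xu, $G$-crossed braided tensor categories of twisted modules,
arXiv:2610.29130.

\bibitem[YZ]{YZ} C. Yang and Y. Zhu, Cofiniteness for twisted fusion products in
vertex operator algebra theory, preprint, as described in \cite{H6}.

\end{thebibliography}

\end{document}
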